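\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\d{\mbox{\rm d}}
\def\Lie{{\cal L}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Jacobi's Method to find Lagrangians\\ for Equations of any even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nucci and Leach [An old method of Jacobi to find Lagrangians, J. Nonlinear
Math. Phys. 16 (2009) 431--441] showed how the Jacobi Last Multiplier supplies
Lagrangians for a second-order ordinary differential equation. We determine
exactly when the method extends to an equation
$y^{(2n)}=f(x,y,\dots,y^{(2n-1)})$. For every $n\ge4$ a Lagrangian exists
locally if and only if the linearised equation is self-adjoint up to a factor
and $\partial f/\partial y^{(2n-1)}$ is free of $y^{(2n-1)}$ and $y^{(2n-2)}$.
These are $n+1$ explicit conditions on $f$, and none of them can be omitted.
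Lists of this kind were known, through the work of Fels and Jur\'a\v s, up to
the eighth order. When the conditions hold, the appropriate multiplier and the
Lagrangian follow by quadratures, with no knowledge of symmetries or first
integrals.
\end{abstract}

\section{Introduction}

A Jacobi Last Multiplier of a vector field is a function $M$ whose product with
the field has zero divergence \cite{Jacobi44,Jacobi86}. We are concerned with
the equation
\begin{equation}
y_{2n}=f(x,y_0,\dots,y_N),\qquad N=2n-1, \label{E}
\end{equation}
where $y_j$ is the $j$th derivative of $y$ and $f$ is smooth on an open set. We
write $\partial_j=\partial/\partial y_j$, $f_j=\partial_jf$,
$f_{ij}=\partial_i\partial_jf$ and so on, and $D=\d/\d x$. The vector field of
(\ref{E}) and the equation of its multipliers are
\begin{equation}
X=\partial_x+\sum_{j=0}^{N-1}y_{j+1}\partial_j+f\partial_N,\qquad\quad
XM+f_NM=0. \label{JLM}
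\end{equation}
We call (\ref{E}) {\it variational} if near every point there is a Lagrangian
$L(x,y_0,\dots,y_n)$ such that
\begin{equation}
\sum_{j=0}^n(-D)^j\partial_jL=\mu\,(y_{2n}-f),\qquad
\mu=(-1)^n\partial_n^2L\ne0. \label{EL}
\end{equation}
In that case $M=\mu^n$ is a last multiplier. This link goes back to Jacobi; see
\cite{Whittaker} for $n=1$ and \cite{GGK} for $n=2,3$.

For $n=1$ the link can be reversed, and every multiplier gives a Lagrangian.
Nucci and Leach \cite{NL} combined this fact with Lie's construction of
multipliers from symmetries and obtained infinitely many Lagrangians for two
equations studied by Ibragimov \cite{Ibragimov}. The method was afterwards
applied to fourth-order equations with $f_3=0$ by Nucci and Arthurs \cite{NA},
and to sixth-order members of Painlev\'e hierarchies by Ghose Choudhury, Guha
and Kudryashov \cite{GGK}.

For $n\ge2$ most equations have no Lagrangian, and one has to recognise those
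which do. Anderson and Thompson \cite{AT} reduced the question to the existence
of a closed two-form of a certain shape. Fels \cite{Fels} found two necessary
and sufficient conditions on $f$ for $n=2$. For general $n\ge3$ Jur\'a\v s
\cite{Juras} constructed a two-form $\Pi$ such that (\ref{E}) is variational
precisely when $\d\Pi\equiv0$ modulo $\Pi$, proved that the Lagrangian is
essentially unique, and gave $n$ necessary conditions. He reduced his criterion
to three conditions for $n=3$ and to five for $n=4$; see also the accounts in
\cite{Chan,GGK}. Doubrov and Zelenko \cite{DZ} showed that the linearisations
of a variational equation are self-dual, so that its generalised Wilczynski
invariants of odd order vanish, and that self-duality determines the two-form
up to a factor. Chan \cite{Chan} took a different route. For every $n$ he
represented the variational $f$ by integrals containing free functions, and
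derived from this an algorithm to test a given equation. As far as we know, no
list of conditions like those of Fels and Jur\'a\v s has been established for
any $n\ge5$.

In this paper we give such a list for all $n$. Put
\[
\lambda=\frac{f_N}{n},\qquad B_0=1,\qquad B_{i+1}=XB_i+\lambda B_i,
\]
let $c_i=f_i$ for $i\le N$ and $c_{2n}=-1$, and define
\begin{equation}
K_j=\sum_{i=j}^{2n}\binom ij\left(c_iB_{i-j}-(-1)^iX^{i-j}c_i\right). \label{K}
\end{equation}
For instance
\[
K_{2n-3}=2f_{N-2}-2(n-1)(X-\lambda)f_{N-1}
+\frac{n(n-1)N}{3}\left(X^2\lambda-3\lambda X\lambda+\lambda^3\right).
\]
In this notation the conditions of Fels are $K_1=0$ and $f_{333}=0$.

\begin{theorem}
Let $n\ge3$. Equation {\rm(\ref{E})} is variational if and only if
\begin{equation}
K_1=K_3=\dots=K_{2n-3}=0 \label{A}
\end{equation}
and
\begin{equation}
f_{NN}=0\quad\mbox{if }n=3,\qquad\quad
f_{NN}=f_{N,N-1}=0\quad\mbox{if }n\ge4. \label{B}
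\end{equation}
None of these conditions follows from the others. When they hold, the last
multiplier $M=\mu^n$ is determined up to a constant factor by
\begin{equation}
\d\log|M|=-f_N\,\d x-\sum_{j=0}^n\sum_{i=0}^{n-j}
\left((-X)^if_{N,i+j+1}\right)(\d y_j-y_{j+1}\d x), \label{M}
\end{equation}
and $L$ is found by quadratures.
\end{theorem}

The new content is the sufficiency of (\ref{A}) and (\ref{B}) for $n\ge5$,
together with their independence in every order. For $n=3,4$ the number of
conditions is that found by Jur\'a\v s. A variational equation satisfies
$f_{Nj}=0$ for all $j\ge n+2$, so one might expect the numbers three and five
to continue as $2n-3$. The theorem shows that the $n-4$ relations with
$j\le N-2$ are consequences of the rest.

Sections 2 to 4 contain the proof of the criterion. In Section 5 we prove the
independence with the help of the two equations
\begin{eqnarray}
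y_{2n}&=&y_N^{2n/N}, \label{ex1}\\
y_{2n}&=&\frac{3n}{n-1}\,\frac{y_{N-1}y_N}{y_{N-2}}
-\frac{nN}{(n-1)^2}\,\frac{y_{N-1}^3}{y_{N-2}^2}, \label{ex2}
\end{eqnarray}
taken where $y_N>0$ and $y_{N-2}>0$, respectively. Since the theorem is local,
we assume that the domain of $f$ is a product of open intervals.

\section{The linearisation of (\ref{E})}

Along a solution of (\ref{E}) the linearised operator is
$\ell=D^{2n}-\sum_jf_jD^j$. Borrowing the term from \cite{DZ,Wilczynski}, we
call (\ref{E}) {\it self-dual} if along every solution there is a nonvanishing
function $\mu(x)$ for which $\mu\ell$ equals its formal adjoint. This property
is preserved by the substitutions $x=x_0+\epsilon\xi$, $y=\bar y(x)+cY(\xi)$,
where $\epsilon$ and $c$ are nonzero constants and $\bar y$ is any function.

The coefficients of $D^N$ in $\mu\ell$ and in its adjoint $\ell^*\mu$ agree
precisely when
\begin{equation}
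\mu'=-\lambda\mu. \label{mu}
\end{equation}
For such a $\mu$ we have
$\mu D^i\mu^{-1}=(D+\lambda)^i=\sum_j\binom ijB_{i-j}D^j$, and therefore
\begin{equation}
(\ell^*\mu-\mu\ell)\,\mu^{-1}=\sum_{j=0}^{2n-2}K_jD^j. \label{KD}
\end{equation}
The operator $\ell^*\mu-\mu\ell$ is skew-adjoint, so its order is odd unless it
vanishes. Hence {\it {\rm(\ref{E})} is self-dual if and only if {\rm(\ref{A})}
holds}, and then all the $K_j$ vanish.

The necessity of our conditions follows at once. The linearisation of an
Euler--Lagrange expression is self-adjoint \cite[\S5.4]{Olver}, and along a
solution the linearisation of (\ref{EL}) is $\mu\ell$. This gives (\ref{A}) and
$f_N=-nX\mu/\mu$, which says that $\mu^n$ satisfies (\ref{JLM}). As $\mu$
depends only on $x,y_0,\dots,y_n$, we obtain $f_{Nj}=0$ for $j\ge n+2$, and in
particular (\ref{B}).

For the converse we use three classical facts. The first is Lagrange's
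identity. If $A=\sum_hA_hD^h$ is self-adjoint of order $2n$ with leading
coefficient $\mu$, then $uAv-vAu=D[u,v]$, where
\begin{equation}
[u,v]=\sum_{i,j=0}^Na_{ij}u^{(i)}v^{(j)},\qquad
a_{ij}=\sum_{r\ge0}(-1)^{i+r}\binom{i+r}{r}A^{(r)}_{i+j+r+1}. \label{conc}
\end{equation}
Thus $[u,v]$ is constant when $Au=Av=0$, and
\begin{equation}
a_{ij}=-a_{ji},\qquad a_{ij}=0\ \ (i+j>N),\qquad
a_{ij}=(-1)^i\mu\ \ (i+j=N). \label{tri}
\end{equation}
The second is that the adjoint of $x^sP(xD)$ is $x^sP(-1-s-xD)$. If this is the
leading part of a self-adjoint operator at a regular singular point, the
indicial polynomial $P$ therefore satisfies
\begin{equation}
P(\tau)=P(-1-s-\tau). \label{ind}
\end{equation}
The third is that the Wronskian $W$ of $k$ linearly independent polynomials of
degree at most $r$ is nonzero and satisfies
\begin{equation}
\deg W\le k(r+1-k). \label{W}
\end{equation}
We shall twice compare (\ref{W}) with a count of the zeros of $W$, as in the
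proof of Pl\"ucker's formula.

Our first lemma isolates the dominant nonlinear terms of $f$. For a polynomial
$F(Y_0,\dots,Y_N)$ we write $F_j=\partial F/\partial Y_j$, and $F[u]$ for its
value at $Y_j=u^{(j)}$.

\begin{lemma}\label{scale}
Let {\rm(\ref{E})} be self-dual, let $p\ge2$ and let $\sigma$ be real. Suppose
that every derivative $f_{i_1\dots i_q}\not\equiv0$ with $2\le q\le p$
satisfies $i_1+\dots+i_q\le2n+(q-1)\sigma$, with strict inequality if $q<p$.
Put
\begin{equation}
F=\frac1{p!}\sum_{i_1+\dots+i_p=2n+(p-1)\sigma}
f_{i_1\dots i_p}Y_{i_1}\cdots Y_{i_p}, \label{F}
\end{equation}
the coefficients being evaluated at any fixed point. Then, for every polynomial
$u$ of degree at most $N$, the operator
\begin{equation}
A=\varphi D^{2n}-\sum_jF_j[u]D^j,\qquad\mbox{where }\ \varphi'=-\frac1nF_N[u],
\label{A1}
\end{equation}
is self-adjoint.
\end{lemma}

\begin{proof}
Let $\bar y$ be the solution through the point, which lies over $x=x_0$. The
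substitution $x=x_0+\epsilon\xi$, $y=\bar y+\epsilon^\sigma Y$ with
$\epsilon>0$ gives a self-dual equation $Y_{2n}=f^\epsilon(\xi,Y)$ with
$f^\epsilon(\xi,0)=0$. At $Y=0$ we have
\[
f^\epsilon_{i_1\dots i_q}
=\epsilon^{\,2n+(q-1)\sigma-i_1-\dots-i_q}f_{i_1\dots i_q},
\]
where the right side is taken on $\bar y$ at $x_0+\epsilon\xi$. For $q=1$ the
exponent is $2n-i_1>0$. Hence, as $\epsilon\to0$, the Taylor polynomial of
$f^\epsilon$ of degree $p$ in $Y$ tends to $F$, together with all derivatives
in $\xi$.

The vector field of the new equation does not lower the order of vanishing at
$Y=0$. So the Taylor coefficients of degree less than $p$ of its $K_j$ are
polynomials in those of degree at most $p$ of $f^\epsilon$ and in their
derivatives in $\xi$. It follows that the $K_j$ of the equation $Y_{2n}=F$ have
no terms of degree $p-1$. These terms are obtained by keeping the part of
(\ref{K}) which is linear in the $F_j$ and by replacing $X$ with
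$\sum_{j<N}Y_{j+1}\partial/\partial Y_j$, which acts on $u$ as $D$. The part of
$(D+\lambda)^{2n}$ linear in $\lambda=-\varphi'$ is
$\varphi D^{2n}-D^{2n}\varphi$. Thus the terms of degree $p-1$ in (\ref{KD}),
evaluated on $u$, are $A^*-A$.
\end{proof}

\begin{lemma}\label{rigid}
If the polynomial $F$ of Lemma {\rm\ref{scale}} contains only the variables
$Y_n,\dots,Y_{N-1}$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose that $F\ne0$. As $F_N=0$, we may take $\varphi=0$. We polarise
(\ref{A1}) in $u$ and represent $u_1^{(i_1)}\cdots u_{p-1}^{(i_{p-1})}D^j$ by
$s_1^{i_1}\cdots s_{p-1}^{i_{p-1}}t^j$. Up to a constant factor $A$ becomes the
symmetric homogeneous polynomial
$\Phi=\sum f_{i_1\dots i_p}s_1^{i_1}\cdots s_{p-1}^{i_{p-1}}t^{i_p}$, summed as
in (\ref{F}). At a point the derivatives of each $u_i$ up to order $N$ are
arbitrary and the higher ones vanish. So self-adjointness means that $\Phi$ is
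unchanged, modulo $s_1^{2n},\dots,s_{p-1}^{2n}$, by the substitution
$t\mapsto-s_1-\dots-s_{p-1}-t$.

Among the monomials in $s_1,\dots,s_{p-2}$ which occur in $\Phi$ choose one of
least degree, and let $G(s,t)$, with $s=s_{p-1}$, be its coefficient. (If
$p=2$, then $G=\Phi$.) Then $G$ is a nonzero symmetric form, of degree $d$ say,
and
\begin{equation}
G(s,t)\equiv G(s,v)\pmod{s^{2n}},\qquad v=-s-t. \label{G}
\end{equation}
All exponents in $G$ lie between $n$ and $2n-2$. Hence $(st)^l$ divides $G$,
where $l=\max(n,d-2n+2)$.

Consider $G_1=G(t,v)$, $G_2=G(s,v)$ and $G_3=G(s,t)$. On putting $s=\xi$ and
$t=\xi+1$ they become polynomials in $\xi$ of degree at most $d$. At the zero
of $s$ the polynomials $G_3$ and $G_3-G_2$ vanish to orders at least $l$ and
$2n$. The Wronskian of $G_1,G_2,G_3$ therefore vanishes there to order at least
$l+2n-3\ge d-1$. By symmetry the same holds at the zeros of $t$ and $v$. Since
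$3(d-1)>3(d-2)$, the bound (\ref{W}) shows that the $G_i$ are linearly
dependent.

The permutations of $s,t,v$ permute the $G_i$. The space of linear relations is
thus invariant under permutations, and so contains $(1,1,1)$ or $(1,-1,0)$.
That is, $G_1=-G_2-G_3$ or $G_1=G_2$. In either case $s^l$ divides $G_1$, and
so does $(stv)^l$. Then $3l\le d\le l+2n-2$, which contradicts $l\ge n$.
\end{proof}

\begin{lemma}\label{poly}
Let $1\le k\le n-1$ and $m=2n-k$. If a self-adjoint operator of order $2n$ on
an interval annihilates all polynomials of degree less than $m$, then its
leading coefficient $\mu$ is a polynomial of degree at most $2k$.
\end{lemma}

\begin{proof}
The bracket $R(s,t)=[(x-s)^{m-1},(x-t)^{m-1}]$ does not depend on $x$, and is a
polynomial of degree at most $m-1$ in each of $s$ and $t$. For $s$ in the
interval we evaluate it at $x=s$. By (\ref{tri}),
\[
R(s,t)=\sum_{j=0}^k\frac{((m-1)!)^2}{(m-1-j)!}\,a_{m-1,j}(s)\,(s-t)^{m-1-j}.
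\]
Hence $R/(s-t)^{m-1-k}$ is a polynomial of degree at most $k$ in each variable.
Its value at $t=s$ is a nonzero constant times $a_{m-1,k}(s)=\pm\mu(s)$.
\end{proof}

\section{The highest derivatives in (\ref{E})}

The following statement is the main step of the proof.

\begin{proposition}
Let $n\ge3$. If {\rm(\ref{A})} and {\rm(\ref{B})} hold, then
\begin{equation}
f_{ij}=0\qquad\mbox{whenever }\ i+j>3n. \label{bound}
\end{equation}
\end{proposition}

Suppose the contrary, and let $m\ge n+1$ be the largest value of $i+j-2n$ for
which $f_{ij}\not\equiv0$. Put $k=2n-m$, so that $2\le k\le n-1$. We show first
that $k\ge4$. We then pass to a limiting equation whose multiplier is a
polynomial along each solution, and a count of zeros gives $k\le3$.

\medskip\noindent{\it Step 1: $f_{N,m+1}\not\equiv0$ and $k\ge4$.}
Apply Lemma \ref{scale} with $p=2$ and $\sigma=m$ at a point where $F\ne0$. If
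$i+j=2n+m$ and $j\le N$, then $i\ge m+1$, so $F$ contains only
$Y_{m+1},\dots,Y_N$. By Lemma \ref{rigid} it contains $Y_N$, that is,
$f_{N,m+1}\not\equiv0$. For $k=2$ this derivative is $f_{NN}$. For $k=3$, which
requires $n\ge4$, it is $f_{N,N-1}$. Both cases are excluded by (\ref{B}).

\medskip\noindent{\it Step 2: $f$ is a polynomial in $y_{m+1},\dots,y_N$.}
Define the {\it excess} of $f_{i_1\dots i_p}$ to be
$(i_1-m)+\dots+(i_p-m)-k$. We claim that all derivatives of positive excess
vanish. For $p=1$ the excess is negative, and for $p=2$ the claim is the
definition of $m$.

If the claim fails, let $p\ge3$ be the least order at which it does, and let
$e\ge1$ be the largest excess of a derivative of that order which is not
identically zero. Lemma \ref{scale} applies with $\sigma=m+e/(p-1)$. The
coefficients of $F$ are the derivatives of order $p$ and excess $e$, and we
choose a point where $F\ne0$. The removal of an index $i$ from a nonzero
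coefficient leaves a derivative of order $p-1$ and excess $e-(i-m)$ which is
not identically zero. Hence every such index satisfies $i\ge m+e$.

By Lemma \ref{rigid} some term of $F$ contains $Y_N$. Any other index $i$ of
such a term has $f_{Ni}\not\equiv0$, so $i\le m+1$. Thus $e=1$ and all the
other indices equal $m+1$. The excess is then $(k-1)+(p-1)-k=p-2$, so $p=3$ and
\[
F_N=\gamma Y_{m+1}^2,\qquad\gamma\ne0.
\]

To exclude this case put $h=k-2=N-m-1$, so that $2\le h\le n-3$, and take
$u=x^N$ in (\ref{A1}). Then $F_j[u]$ is a multiple of $x^{j+h-m-1}$, and we may
take for $\varphi$ a nonzero multiple of $x^{2h+1}$. Consequently
\[
Ax^\tau=P(\tau)\,x^{\tau+h-m-1},\qquad\deg P=2n.
\]
Since $F_j=0$ for $j\le m$, the polynomial $P$ vanishes at $0,\dots,m$. By
(\ref{ind}) we have $P(\tau)=P(m-h-\tau)$. Its roots are therefore the $N$
integers $-h,\dots,m$ and the centre of symmetry $(m-h)/2=n-1-h$. It follows
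that $P(N-1)\ne0$ and
\begin{equation}
\frac{P(N)}{P(N-1)}=\frac{(N+h)(n+h)}{h\,(n+h-1)}. \label{ratio}
\end{equation}
On the other hand $Au=-3F[u]$ by Euler's identity, and $Au'=-DF[u]$ by the
chain rule. So $3Au'=D(Au)$, which reads $3NP(N-1)=2hP(N)$. With (\ref{ratio})
this gives $3N(n+h-1)=2(N+h)(n+h)$, or
\[
(N-2h)(n+h-3)=6h.
\]
This is impossible, because $N-2h\ge5$ and $n+h-3\ge2h$. The claim is proved.
It shows that $f$ is a polynomial in $y_{m+1},\dots,y_N$ of weight at most $k$,
where $y_{m+j}$ has weight $j$ and the coefficients are functions of
$x,y_0,\dots,y_m$.

\medskip\noindent{\it Step 3: the limiting equation.}
The $K_j$ are also polynomials in $y_{m+1},\dots,y_N$, so (\ref{E}) remains
self-dual when these variables take all real values. Fix a point, over $x=x_0$,
at which $f_{N,m+1}\ne0$. Let $T$ be the polynomial of degree less than $m$
whose derivatives at $x_0$ are the coordinates $y_0,\dots,y_{m-1}$ of this
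point. The substitution $x=x_0+\epsilon\xi$, $y=T(x)+\epsilon^mY$ multiplies
$f$ by $\epsilon^k$ and replaces $y_j$ by $T^{(j)}(x)+\epsilon^{m-j}Y_j$. As
$\epsilon\to0$, the new right side converges locally uniformly, with all its
derivatives, to the part of $f$ of weight $k$ with $x,y_0,\dots,y_{m-1}$
frozen. We write $x$ again for $\xi$ and put $z=Y_m$. The limit is a self-dual
equation for $Y$ of the form
\begin{equation}
z^{(k)}=H(z,z',\dots,z^{(k-1)}),\qquad
\frac{\partial H}{\partial z^{(k-1)}}=\chi(z)\,z'. \label{model}
\end{equation}
Here $\chi$ is the restriction of $f_{N,m+1}$, and we keep $z$ in an interval
on which $\chi\ne0$.

For (\ref{model}) the solution of (\ref{mu}) is a function of $z$ alone,
\[
\mu=\exp\left(-\frac1n\int\chi(z)\,\d z\right),\qquad\frac{\d\mu}{\d z}\ne0.
\]
The linearised operator is $CD^m$, where $C$ is the linearisation of
(\ref{model}) regarded as an equation of order $k$ for $z$. The self-adjoint
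operator $\mu CD^m$ satisfies the hypothesis of Lemma \ref{poly}. So along
every solution $\mu$ is a polynomial in $x$ of degree at most $2k$. Its
coefficients depend smoothly on the initial data
$\zeta=(z(0),\dots,z^{(k-1)}(0))$.

\medskip\noindent{\it Step 4: the zeros of the multiplier.}
Choose $\zeta$ so that the degree $d$ of this polynomial is as large as
possible and, subject to that, so that the number $r$ of its distinct complex
zeros is as large as possible. For neighbouring data no zero can split. Hence
\[
\mu=\mu_0\prod_{i=1}^r(x-x_i)^{\nu_i},\qquad\sum_{i=1}^r\nu_i=d\le2k,
\]
with fixed multiplicities $\nu_i$. Each $x_i$ is smooth in $\zeta$, being a
simple zero of $\mu^{(\nu_i-1)}$. Put $\rho=\prod_i(x-x_i)$. The derivatives of
$\mu$ with respect to $\zeta$ are then products of $\mu/\rho$ with polynomials
of degree at most $r$. They are also the products of $\d\mu/\d z$ with the
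derivatives of $z$ with respect to $\zeta$, and the latter form a basis of
$\ker C$. Thus near $x=0$
\[
\ker C=g\,V,
\]
where $g$ is a nonvanishing function and $V$ is a $k$-dimensional space of
polynomials of degree at most $r$. Let $W$ be the Wronskian of $V$. The
coefficient of $D^{k-1}$ in $C$ is $n\mu'/\mu$, so by Abel's formula
$g^kW\mu^n$ is constant. Hence $g'/g$ is rational with simple poles, and $C$
has rational coefficients and regular singular points. The self-adjointness of
$\mu CD^m$ is now an identity between rational functions, valid for complex
$x$.

Fix a zero $x_*$ of $\mu$, of multiplicity $\nu$. We claim that the order $w$
of $W$ at $x_*$ satisfies
\begin{equation}
w\ge k-\nu. \label{ram}
\end{equation}
We may assume that $\nu<k$. Let $0\le j_1<\dots<j_k$ be the orders at $x_*$ of
the nonzero elements of $V\otimes\mathbb C$, so that $w=\sum_ij_i-k(k-1)/2$.
Let $b$ be the residue of $g'/g$ at $x_*$. The indicial roots of $\mu CD^m$ at
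$x_*$, counted with multiplicity, are
\[
0,1,\dots,m-1\qquad\mbox{and}\qquad\beta_i=m+b+j_i\quad(1\le i\le k).
\]
By (\ref{ind}) with $s=\nu-2n$, this list is invariant under
$\tau\mapsto N-\nu-\tau$. The images of $0,\dots,k-\nu-1$ are the integers
$m,\dots,N-\nu$, which must therefore occur among the $\beta_i$. In particular
all the $\beta_i$ are integers. When we remove the invariant set
$\{0,\dots,N-\nu\}$ from the list, there remain $\nu$ of the $\beta_i$. They
are distinct integers with mean $(N-\nu)/2$. Consequently
\[
\beta_1\le\frac{N-\nu}2-\frac{\nu-1}2=n-\nu
\]
and
\[
\sum_i\beta_i=\frac{(k-\nu)(m+N-\nu)}2+\frac{\nu(N-\nu)}2
=km+\frac{k(k-1)}2-n\nu.
\]
Since $j_i\ge\beta_i-\beta_1$, we obtain
\[
w\ge km-n\nu-k(n-\nu)=(k-\nu)(n-k),
\]
and (\ref{ram}) follows because $k\le n-1$.

We sum (\ref{ram}) over the $r$ zeros and use (\ref{W}). This gives
$kr-d\le k(r+1-k)$, that is,
\[
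k(k-1)\le d\le2k.
\]
So $k\le3$, contrary to Step 1. The Proposition is proved.

\section{Jacobi Last Multipliers and Lagrangians for (\ref{E})}

We now assume (\ref{A}) and (\ref{B}), and hence (\ref{bound}). The passage
through a two-form follows \cite{AT,Juras,DZ}. Our task is to show that
(\ref{bound}) makes a multiple of this form closed.

Take locally any positive solution $M$ of (\ref{JLM}) and put $\mu=M^{1/n}$, so
that $X\mu=-\lambda\mu$. Let $a_{ij}=\mu b_{ij}$ be the coefficients
(\ref{conc}) of $\mu\ell$, with $X$ in place of $D$. Give $X^rf_h$ the weight
$r+2n-h$. Then $b_{ij}$ is a polynomial of weight $N-i-j$ in these quantities.
By (\ref{bound}), a quantity $X^rf_h$ of weight $w$ is free of $y_l$ for
$l>n+w$. Therefore
\begin{equation}
\partial_lb_{ij}=0\qquad\mbox{if }\ i+j+l\ge3n. \label{b}
\end{equation}

Introduce the forms $\theta_j=\d y_j-y_{j+1}\d x$ for $j<N$ and
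$\theta_N=\d y_N-f\d x$. Their Lie derivatives are
$\Lie_X\theta_j=\theta_{j+1}$ for $j<N$ and
$\Lie_X\theta_N=\sum_jf_j\theta_j$. Put
\[
\omega=\frac12\sum_{i,j}a_{ij}\,\theta_i\wedge\theta_j.
\]
The value of $\omega$ on two solutions $u,v$ of the linearised equation is the
constant $[u,v]$. So $\omega$ is a form on the $2n$-dimensional local space of
solutions of (\ref{E}), and it is nondegenerate by (\ref{tri}). On that space
we use the Lefschetz decomposition
\begin{equation}
\d\omega=\eta\wedge\omega+\Omega,\qquad\sum_{i,j}a^{ij}\Omega_{ijl}=0.
\label{Lef}
\end{equation}
Here $(a^{ij})$ is the inverse of $(a_{ij})$ and components refer to the
$\theta_j$. The forms $\eta$ and $\Omega$ are defined on the space of
solutions, so $\Lie_X\eta=0$ and $\Lie_X\Omega=0$. If we put
$\alpha=\d\log\mu+\lambda\,\d x-\eta=\sum_j\alpha_j\theta_j$, then
\begin{equation}
\Omega_{ijl}=\mu\left[(\partial_i+\alpha_i)b_{jl}+(\partial_j+\alpha_j)b_{li}
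+(\partial_l+\alpha_l)b_{ij}\right]. \label{Om}
\end{equation}

We show first that $\alpha_l=0$ for $l>n$. By (\ref{tri}) we have $a^{ij}=0$
for $i+j<N$, and $a^{ij}a_{ij}=-1$ (no sum) for $i+j=N$. In the trace in
(\ref{Lef}) with $l=N$ only the terms with $i,j<N$ and $i+j\ge N$ contribute.
These have $i,j\ge1$, so (\ref{tri}) and (\ref{Om}) give
$\Omega_{ijN}=\alpha_Na_{ij}$. The trace is thus $-(N-1)\alpha_N$, and
$\alpha_N=0$. The identity
$\Lie_X\alpha=-\sum_j(\partial_j\lambda)\theta_j$ now reads
\[
X\alpha_j+\alpha_{j-1}=-\frac1nf_{Nj},\qquad1\le j\le N.
\]
By (\ref{bound}) the right side vanishes for $j\ge n+2$, and so
$\alpha_N=\dots=\alpha_{n+1}=0$. Together with (\ref{tri}), (\ref{b}) and
(\ref{Om}) this gives $\Omega_{ijl}=0$ for $i+j+l\ge3n$.

Suppose that $\Omega\not\equiv0$, and let $w\le3n-1$ be the largest value of
$i+j+l$ for which $\Omega_{ijl}\not\equiv0$. The components of
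$\Lie_X\Omega=0$ with $i+j+l=w+1$ are
\[
\Omega_{i-1,j,l}+\Omega_{i,j-1,l}+\Omega_{i,j,l-1}=0,
\]
where a term with a negative index is zero. They state that the alternating
polynomial
\[
S(t_1,t_2,t_3)=\sum_{i+j+l=w}\Omega_{ijl}\,
\frac{t_1^{N-i}\,t_2^{N-j}\,t_3^{N-l}}{(N-i)!\,(N-j)!\,(N-l)!}
\]
depends only on the differences of its arguments. Take a point at which
$S\ne0$. The degree of $S$ is $d=3N-w\ge3n-2$. Written as a form in $t_1-t_2$
and $t_2-t_3$, it has degree at most $N$ in the first of these, and so is
divisible by $(t_2-t_3)^{d-N}$. By symmetry $S$ is divisible by $\Delta^{d-N}$,
where $\Delta=(t_1-t_2)(t_2-t_3)(t_3-t_1)$. Hence $3(d-N)\le d$, which forces
$d=3n-2$. Then $S/\Delta^{n-1}$ is a nonzero linear form in the differences
which is either symmetric or alternating. There is no such form, so $\Omega=0$.

Now $\d\omega=\eta\wedge\omega$, and so $\d\eta\wedge\omega=0$. In dimension
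$2n\ge6$ the exterior product with a nondegenerate two-form is injective on
two-forms. Hence $\eta=\d I$ locally, where $I$ is a first integral of
(\ref{E}). The product of a last multiplier and a first integral is again a
last multiplier. We replace $M$ by ${\rm e}^{-nI}M$, which replaces $\omega$ by
the closed form ${\rm e}^{-I}\omega$.

It remains to construct the Lagrangian. By (\ref{tri}) the closed form $\omega$
vanishes on the fibres on which $x,y_0,\dots,y_{n-1}$ are constant. A primitive
of $\omega$ is therefore closed on these fibres, and after the subtraction of
an exact form it vanishes on them. So there are functions $L$ and $\pi_j$,
found by quadratures, such that
\[
\omega=\d\Big(L\,\d x+\sum_{j=0}^{n-1}\pi_j\theta_j\Big).
\]
The contraction of $\omega$ with $X$ is zero. This gives $\partial_jL=0$ for
$j>n$ and
\[
\partial_jL=X\pi_j+\pi_{j-1}\quad(0\le j\le n),\qquad\pi_{-1}=\pi_n=0.
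\]
Hence $\sum_j(-X)^j\partial_jL=0$. The coefficient of
$\theta_{n-1}\wedge\theta_n$ in $\omega$ gives
\[
\partial_n^2L=\partial_n\pi_{n-1}=-a_{n-1,n}=(-1)^n\mu.
\]
The Euler--Lagrange expression of $L$ is thus affine in $y_{2n}$ with slope
$\mu$, and it vanishes at $y_{2n}=f$. This is (\ref{EL}), and the sufficiency
is proved.

In practice one does not have to find $I$. For any Lagrangian of (\ref{E}) the
function $\psi=\log|\mu^n|$ satisfies $X\psi=-f_N$ and $\partial_j\psi=0$ for
$j>n$. The relation $\partial_jX=X\partial_j+\partial_{j-1}+f_j\partial_N$ gives
\[
\partial_{j-1}\psi=-f_{Nj}-X\partial_j\psi,\qquad j=n+1,n,\dots,1,
\]
and the solution of this recursion is (\ref{M}). So one quadrature yields $\mu$
up to a constant factor, then (\ref{conc}) yields the closed form $\omega$, and
$L$ follows as above. We also recover the result of Jur\'a\v s \cite{Juras}
that $L$ is unique up to a constant factor and the total derivative of a gauge
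function.

\section{Jacobi Last Multipliers for (\ref{ex1}) and (\ref{ex2})}

To complete the proof of the theorem we exhibit, for each condition, an
equation which violates that condition alone. For (\ref{A}) linear equations
suffice. If $j\le2n-3$ is odd, the equation $y_{2n}=y_j$ satisfies (\ref{B})
and has $K_j=2$, while all its other $K_i$ vanish.

Equations of the type (\ref{ex1}) are familiar from the study of equations with
vanishing Wilczynski invariants \cite{DT,GN}. Along a solution the function
$h=y_N^{-1/N}$ satisfies $h'=-1/N$, so
\[
\ell=D^{2n}+2n\frac{h'}hD^N=h^{-1}D^{2n}h.
\]
Thus $h^2\ell$ is self-adjoint and $M=h^{2n}$ is a last multiplier. Conditions
(\ref{A}) and $f_{N,N-1}=0$ hold, but $f_{NN}\ne0$. There is no
Lagrangian\footnote{The condition $f_{55}=0$ is absent from the sixth-order
criterion as it is quoted in \cite{GGK}. Equation (\ref{ex1}) with $n=3$ shows
that it is needed. The equations treated in \cite{GGK} have $f_5=0$ and are not
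affected.}.

Equation (\ref{ex2}) states that $Q=y_{N-2}^{-1/(n-1)}$ satisfies $Q'''=0$. Its
linearised operator is $\ell=Q^{-n}D^3Q^nD^{2n-3}$, and $M=Q^{3n}$ is a last
multiplier. The self-adjointness of $Q^3\ell$ is the identity
\begin{equation}
Q^{3-n}D^3Q^nD^{2n-3}=D^{2n-3}Q^nD^3Q^{3-n}. \label{Q}
\end{equation}
Both sides are homogeneous polynomials in the coefficients of $Q$, so it is
enough to verify (\ref{Q}) for $Q=(x-a)(x-b)$ with $a\ne b$. Write
$[\tau]_r=\tau(\tau-1)\cdots(\tau-r+1)$. Leibniz's rule gives
\[
D^r\left((x-a)^\tau(x-b)^{r-1-\tau}\right)
=(a-b)^r[\tau]_r\,Q^{-r}(x-a)^\tau(x-b)^{r-1-\tau}.
\]
We use this with $r=2n-3$ and with $r=3$. Each side of (\ref{Q}) is found to
multiply $(x-a)^\tau(x-b)^{2n-4-\tau}$ by
\[
(a-b)^{2n}\,[\tau]_{2n-3}\,[\tau-n+3]_3\,Q^{3-2n}.
\]
As $\tau$ is arbitrary, (\ref{Q}) follows. So (\ref{ex2}) satisfies (\ref{A})
and $f_{NN}=0$, but $f_{N,N-1}\ne0$. For $n\ge4$ it has no Lagrangian, and the
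theorem is proved.

For $n=3$ the condition on $f_{N,N-1}$ is not required, and (\ref{ex2}) is
variational. Here $f_5=9y_4/(2y_3)$, and (\ref{M}) gives $M=y_3^{-9/2}$. Hence
$\mu=y_3^{-3/2}$, and the Lagrangian is $L=4\sqrt{y_3}$.

\section{Final Remarks}

Jacobi's method behaves quite differently at the second order and above it. A
second-order equation has infinitely many Lagrangians, and the difficulty is to
find a multiplier, for which purpose symmetries were used in \cite{NL}. At
higher order at most one multiplier, up to a constant factor, belongs to a
Lagrangian, and (\ref{M}) gives it directly. The difficulty is to decide
whether a Lagrangian exists. We have seen that from the eighth order onwards
this takes $n+1$ tests, which involve only differentiation. Of these, $n-1$
concern the linearised equation, and the remaining two have the same form in
every order.

Our results are local and concern a single equation. For a system the factor
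$\mu$ becomes a matrix, of which the last multiplier controls only the
determinant, and we do not know whether a comparably short criterion exists.

\end{document}
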